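\documentclass[11pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Arr{\mathcal{A}}
\newcommand\inner[1]{\langle #1 \rangle}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Edge bisectors and inscribed zonotopes]{Edge bisectors, inscribed zonotopes, and simplicial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Manecke and Sanyal characterized the zonotopes among inscribed polytopes
    by projections and by sections associated to edges. They deduced that
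    strong inscribability of hyperplane arrangements passes to restrictions,
    and they proved that inscribable arrangements are simplicial. We give
    short, self-contained proofs of these theorems. The two characterizations
    follow together from one inequality, applied to a longest counterexample.
    Simpliciality follows, without induction, from the angle sum in a cyclic
    quadrilateral.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex polytope $P \subset \R^d$ is \Def{inscribed} when some sphere passes
through all of its vertices. There is then a unique point $c(P) \in \aff(P)$
equidistant from the vertices, the \Def{center} of $P$. The classical problem,
studied in dimension three by Steiner, Steinitz, and Rivin
(see~\cite{PadrolZiegler}), is to find an inscribed polytope of a given
combinatorial type. Manecke and Sanyal~\cite{MS1,MS2} prescribe the normal fan
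instead, and in~\cite{MS2} they treat the fans cut out by arrangements of
linear hyperplanes. Polytopes with such a normal fan are called \Def{belt
polytopes}. Among them are the \Def{zonotopes}, the Minkowski sums of segments.

For a segment $e$, let $m_e$ be its midpoint, let $M_e$ be its \Def{bisector},
that is, the hyperplane through $m_e$ orthogonal to $e$, and let $\pi_e$ be the
orthogonal projection onto $M_e$. The equivalence of the first three conditions
below is~\cite[Theorem~1.1]{MS2}. The last two are the intermediate steps of
our proof.

\begin{thm}\label{thm:main}
    Let $P \subset \R^d$ be an inscribed polytope. Each of the following
    conditions implies all the others.
    \begin{enumerate}[\rm (i)]
        \item $P$ is a zonotope.
        \item For each edge $e$, the polytope $\pi_e(P)$ is inscribed and has
            center $c(P)$.
        \item For each edge $e$, the polytope $P \cap M_e$ is inscribed and
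            has center $c(P)$.
        \item For each edge $e$, no point of $P \cap M_e$ is farther from
            $c(P)$ than $m_e$.
        \item For each edge $e$, all edges that meet $M_e$ are translates of
            $e$.
    \end{enumerate}
\end{thm}

In~\cite{MS2}, conditions (ii) and (iii) are passed down to the $2$-faces and
handled there by two separate planar lemmas. Bolker's characterization of
zonotopes~\cite[Theorem~3.3]{Bolker} then leads back to $P$. We observe instead
that both conditions imply the inequality (iv), and that (iv) is already
enough. One extremal argument gives (v), and (v) lets us read off the Minkowski
decomposition of $P$ along an edge path. Neither of the two lemmas nor Bolker's
theorem is needed. Two ideas are taken from~\cite{MS2}: the easy direction,
from (i) to (ii) and (iii), follows Proposition~4.5 there, and comparing the
length of an edge with that of an edge hit by its bisector comes from
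Lemma~4.9 there.

An arrangement is \Def{inscribable} if it is the normal fan of an inscribed
polytope, and \Def{strongly inscribable} if that polytope can be taken to be a
zonotope. Theorem~\ref{thm:main} has the following consequence.

\begin{thm}[{\cite[Theorem~1.2]{MS2}}]\label{thm:restr}
    All restrictions and all localizations of a strongly inscribable
    arrangement are strongly inscribable.
\end{thm}

The remaining structure theorem concerns all inscribed belt polytopes.

\begin{thm}[{\cite[Theorem~1.4]{MS2}}]\label{thm:simplicial}
    Every inscribable arrangement is simplicial. In other words, every
    inscribed belt polytope is simple.
\end{thm}

The proof in~\cite{MS2} is an induction on the dimension that alternates
between simplicity and a bound on dihedral angles, with a second induction for
a lemma on dual cones. Both inductions can be dropped. Any two walls of a
region, adjacent or not, bound a region of a rank-$2$ localization, so the
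angle between them can be measured in a $2$-face. The planar bound that we need
is~\cite[Corollary~3.5]{MS2}, which we obtain from a cyclic quadrilateral. The
passage from angle bounds to linear independence is the classical argument for
reflection groups~\cite[Section~1.3]{Humphreys}. De~Borbon, Panov, and
Veselov~\cite[Theorem~1.6]{BPV} recently gave a direct proof of an analogous
theorem for Euclidean $\vee$-systems, whose axioms also constrain the rank-$2$
subsystems. We claim no priority for the general scheme.

Section~\ref{sec:background} fixes notation and lists the textbook facts that
we use. Theorems~\ref{thm:main} and~\ref{thm:restr} are proved in
Section~\ref{sec:zonotopes}, and Theorem~\ref{thm:simplicial} is proved in
Section~\ref{sec:simplicial}. No result of~\cite{MS1,MS2} enters the proofs.
The computer-assisted analysis of the Gr\"unbaum--Cuntz catalog
in~\cite[Theorems~1.5 and~1.6]{MS2} is a separate matter and is not reproved
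here.

\section{Polytopes, arrangements, and chords}\label{sec:background}

This section collects standard material, for which we refer
to~\cite{Ziegler}, and one elementary lemma on chords.

\subsection{Polytopes and arrangements}

For $c \in \R^d$, the face of a polytope $P$ on which $\inner{c,\cdot}$ is
maximal is denoted by $P^c$. We count $P$ among its own faces. Faces of
inscribed polytopes are inscribed. We use the following two facts.
\begin{enumerate}[\rm (P1)]
    \item If $c$ is orthogonal to no edge of $P$, then $P^c$ is a vertex, and
        every vertex is joined to it by an edge path along which
        $\inner{c,\cdot}$ strictly increases. In particular, the graph of a
        polytope is connected.
    \item If a hyperplane $H$ contains no vertex of $P$, then the vertices and
        edges of $P \cap H$ are the non-empty intersections of $H$ with the
        edges and $2$-faces of $P$, respectively. A $2$-face that meets $H$
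        has exactly two edges that meet $H$.
\end{enumerate}

Every zonotope can be written as $Z = t + [0,z_1] + \dots + [0,z_n]$ with
non-zero and pairwise non-parallel vectors $z_i$. Its faces are
\begin{equation}\label{eqn:faces}
    Z^c \ = \ t \ + \sum_{\inner{c,z_i} > 0} z_i \ +
    \sum_{\inner{c,z_i} = 0} [0,z_i] \, .
\end{equation}
Hence each edge is a translate of some $[0,z_i]$, and the normal fan of $Z$ is
the fan of the arrangement $\{z_1^\perp,\dots,z_n^\perp\}$.

Let $\Arr$ be an arrangement of linear hyperplanes in $\R^d$. Its
\Def{regions} are the $d$-dimensional closed cones into which it cuts $\R^d$,
and the \Def{walls} of a region are the hyperplanes spanned by its facets. We
call $\Arr$ \Def{simplicial} if, for every region, the normals of the walls are
linearly independent. If $P$ has normal fan $\Arr$, then the regions are the
normal cones of the vertices, and the edges at a vertex point along the outer
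normals of the walls of its region. So $\Arr$ is simplicial exactly when $P$ is
simple.

A \Def{flat} $L$ is an intersection of hyperplanes of $\Arr$. It has a
\Def{localization} and a \Def{restriction},
\[
    \Arr_L \ = \ \{ H \in \Arr : L \subseteq H \}
    \qquad \text{and} \qquad
    \Arr^L \ = \ \{ H \cap L : H \in \Arr \setminus \Arr_L \} \, ,
\]
the latter being an arrangement in $L$. Since
$(P^c)^x = P^{c + \varepsilon x}$ for small $\varepsilon > 0$, localizations
are realized by faces:
\begin{enumerate}[\rm (P1)]
    \setcounter{enumi}{2}
    \item If $P$ has normal fan $\Arr$ and $c \in L$ lies on no hyperplane of
        $\Arr \setminus \Arr_L$, then $P^c$ has normal fan $\Arr_L$ and
        dimension $d - \dim L$.
\end{enumerate}

\subsection{Chords}

A \Def{chord} of a sphere is a segment between two distinct points on it. We
write $|e|$ for the length of a chord $e$.

\begin{lem}\label{lem:chords}
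    Let $S$ be a sphere with center $o$ and radius $r$.
    \begin{enumerate}[\rm (a)]
        \item The bisector of a chord $e$ contains $o$, so parallel chords
            have the same bisector. The unique point of $e$ nearest to $o$ is
            $m_e$, and $\|m_e - o\|^2 = r^2 - \frac14 |e|^2$.
        \item Let $S$ be a circle and let $e,f$ be chords with $m_e \ne m_f$.
            Then $f$ is a translate of $e$ if and only if $m_e + m_f = 2o$. In
            this case the point reflection in $o$ exchanges $e$ and $f$.
    \end{enumerate}
\end{lem}
\begin{proof}
    The endpoints of $e$ are equidistant from $o$, so $m_e - o$ is orthogonal
    to $e$, and (a) is the Pythagorean theorem. If $f$ is a translate of $e$,
    then by (a) the two midpoints lie on a line through $o$ and at the same
    distance from $o$. Hence $m_e + m_f = 2o$. Conversely, if
    $m_f - o = o - m_e$, then both chords are orthogonal to this non-zero
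    vector and have the same length. So $f$ is a translate of $e$, and it
    equals $2o - e$.
\end{proof}

\section{Inscribed zonotopes}\label{sec:zonotopes}

We prove Theorem~\ref{thm:main} by showing that (i) implies (ii) and (iii),
that each of these implies (iv), and that
(iv)$\implies$(v)$\implies$(i). Throughout, $P$ is inscribed and $c(P) = 0$.
The bisector of an edge $e$ is then the linear hyperplane orthogonal to $e$,
and therefore
\begin{equation}\label{eqn:proj}
    \pi_e(P)^c \ = \ \pi_e(P^c) \qquad \text{for all } c \in M_e \, .
\end{equation}

\subsection{Projections and sections}

\begin{proof}[Proof of {\rm (i)}$\implies${\rm (ii), (iii)}]
    Write $P = t + \sum_i [0,z_i]$ as in Section~\ref{sec:background}, with
    $e$ a translate of $[0,z_1]$. Let $w$ be a vertex of $\pi_e(P)$. The
    vectors $c \in M_e$ with $\pi_e(P)^c = \{w\}$ form a non-empty open subset
    of $M_e$, so one of them is orthogonal to none of $z_2,\dots,z_n$. For
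    this $c$, the face $f = P^c$ is a translate of $e$ by~\eqref{eqn:faces},
    and $\pi_e(f) = \{w\}$ by~\eqref{eqn:proj}. As $M_f = M_e$, we get
    $w = m_f$. Thus every vertex of $\pi_e(P)$ lies in $P$ and has norm
    $\|m_e\|$. It follows that $\pi_e(P) = P \cap M_e$ and that this polytope
    is inscribed. Its center is $0$, because
    $0 = \pi_e(0) \in \aff(\pi_e(P))$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}$\implies${\rm (iv)} and
    {\rm (iii)}$\implies${\rm (iv)}]
    Choose $c$ with $P^c = e$. Then $c \in M_e$, and~\eqref{eqn:proj} shows
    that $m_e$ is a vertex of $\pi_e(P)$. Since
    $m_e \in P \cap M_e \subseteq \pi_e(P)$, it is also a vertex of
    $P \cap M_e$. If either polytope is inscribed with center $0$, then it
    lies in the ball of radius $\|m_e\|$ about $0$, and so does $P \cap M_e$.
\end{proof}

\subsection{From the inequality to a zonotope}

The next step is the core of the proof.

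\begin{proof}[Proof of {\rm (iv)}$\implies${\rm (v)}]
    A vertex has larger norm than the midpoint of any edge. So by (iv) no
    vertex lies on the bisector of an edge, and (P2) applies to all these
    bisectors.

    Suppose that $e$ is a longest edge for which (v) fails. Some vertices of
    $P \cap M_e$ lie on translates of $e$ and some do not. The graph of
    $P \cap M_e$ is connected, so it has an edge joining vertices of the two
    kinds. Hence there is a $2$-face $F$ whose two edges meeting $M_e$ are a
    translate of $e$ and an edge $f$ that is not a translate of $e$. The
    former has the same length and bisector as $e$, so we may assume that it
    is $e$. Let $o = c(F)$, and note that $o \in M_e$.

    Let $q$ be the point in which $f$ meets $M_e$. Lemma~\ref{lem:chords}(a)
    and (iv) give
    \[
        \|m_f\| \ \le \ \|q\| \ \le \ \|m_e\| \, .
    \]
    So $|f| \ge |e|$, and equality forces $q = m_f$.

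    If $|f| = |e|$, then the distinct points $m_e$ and $m_f$ lie on the line
    $M_e \cap \aff(F)$ through $o$, at the same distance from $o$. By
    Lemma~\ref{lem:chords}(b), $f$ is a translate of $e$, a contradiction.

    If $|f| > |e|$, then (v) holds for $f$. The second edge $f'$ of $F$ that
    meets $M_f$ is therefore a translate of $f$, and $f' = 2o - f$ by
    Lemma~\ref{lem:chords}(b). The point reflection in $o$ preserves $M_e$, so
    $f'$ meets $M_e$ as well. Now $e$, $f$, $f'$ are three distinct edges of
    $F$ that meet $M_e$, contrary to (P2).
\end{proof}

It remains to recover the summands of $P$ from its bisectors.

\begin{proof}[Proof of {\rm (v)}$\implies${\rm (i)}]
    Let $H_1,\dots,H_n$ be the distinct bisectors of the edges. By (v), the
    edges that meet $H_i$ are translates of a single segment $[0,z_i]$
    orthogonal to $H_i$. So each edge meets only its own bisector, and no
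    vertex lies on any $H_i$. Fix a vertex $u$ and choose the signs of the
    $z_i$ so that $\inner{z_i,u} < 0$.

    Let $c$ be orthogonal to no $z_i$ and let $v$ be the vertex $P^c$. An edge
    path along which $\inner{c,\cdot}$ increases can cross $H_i$ only by the
    step $\pm z_i$ that increases $\inner{c,\cdot}$, that is, only towards the
    side of $H_i$ containing $c$. There are vertices on that side, and by (P1)
    such a path leads from them to $v$. Hence $v$ and $c$ lie on the same side
    of $H_i$. Consequently, an increasing path from $u$ to $v$ crosses $H_i$
    exactly once, by the step $z_i$, if $\inner{c,z_i} > 0$, and it does not
    cross $H_i$ otherwise. Adding up its steps gives
    \[
        v \ = \ u \ + \sum_{\inner{c,z_i} > 0} z_i \, .
    \]
    By~\eqref{eqn:faces}, the right-hand side maximizes $\inner{c,\cdot}$ on
    $Z = u + \sum_i [0,z_i]$. The support functions of $P$ and $Z$ thus agree
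    on a dense set, and $P = Z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Restrictions and localizations}

\begin{proof}[Proof of Theorem~\ref{thm:restr}]
    Let $Z = t + \sum_i [0,z_i]$ be an inscribed zonotope with center $0$ and
    normal fan $\Arr$, and let $L$ be a flat. By (P3), $\Arr_L$ is the normal
    fan of a face of $Z$, and this face is an inscribed zonotope.

    For the restriction we may assume that $L \subseteq H = z_1^\perp$. We
    have $H = M_e$ for an edge $e$ parallel to $z_1$. The zonotope
    $\pi_e(Z) \subset H$ is inscribed by Theorem~\ref{thm:main}. Its normal
    fan is $\Arr^H$, since $H \cap \pi_e(z_i)^\perp = H \cap z_i^\perp$. Now
    $L$ is a flat of $\Arr^H$ with $(\Arr^H)^L = \Arr^L$, and repeating this
    step proves the claim.
\end{proof}

\section{Simplicial arrangements}\label{sec:simplicial}

In this section we show that no two walls of a region of an inscribable
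arrangement enclose an obtuse angle, and we deduce
Theorem~\ref{thm:simplicial}. The argument does not depend on
Section~\ref{sec:zonotopes}, and it uses only that the $2$-faces are inscribed.

\begin{lem}\label{lem:quad}
    The interior angles at two non-adjacent vertices $v,w$ of an inscribed
    polygon add up to at least $\pi$.
\end{lem}
\begin{proof}
    Choose a vertex on each side of the diagonal $[v,w]$. Together with $v$
    and $w$, they span a cyclic quadrilateral inside the polygon. Its angles
    at the opposite corners $v$ and $w$ add up to $\pi$ (Euclid,
    \emph{Elements} III.22).
\end{proof}

\begin{prop}\label{prop:walls}
    Let $P$ be a belt polytope with normal fan $\Arr$ whose $2$-faces are all
    inscribed. If $z$ and $z'$ are inner normals of two distinct walls of a
    region $R$, then $\inner{z,z'} \le 0$.
\end{prop}
\begin{proof}
    Put $L = z^\perp \cap z'^\perp$. We claim that the wedge
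    \[
        C \ = \ \{ x \in \R^d : \inner{z,x} \ge 0,\ \inner{z',x} \ge 0 \}
    \]
    is a region of $\Arr_L$. Otherwise some hyperplane of $\Arr_L$ meets the
    interior of $C$, and so it has a normal $y = \alpha z - \beta z'$ with
    $\alpha,\beta > 0$. Then $\inner{y,\cdot}$ is negative on the relative
    interior of the facet $R \cap z^\perp$ and positive on that of
    $R \cap z'^\perp$. This is impossible, as no hyperplane of $\Arr$ cuts
    $R$.

    By (P3), $P$ has a $2$-face $F$ with normal fan $\Arr_L$. Let $v$ and $w$
    be the vertices of $F$ with normal cones $C$ and $-C$. They are not
    adjacent, since $C \cap (-C) = L$ has codimension $2$. The edges of $F$
    leave $v$ in the directions $-z,-z'$ and leave $w$ in the directions
    $z,z'$. So both interior angles equal the angle between $z$ and $z'$,
    which is at least $\frac{\pi}{2}$ by Lemma~\ref{lem:quad}.
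\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplicial}]
    Let $z_1,\dots,z_k$ be inner normals of the walls of a region $R$. A
    linear relation among them can be written as
    \[
        y \ = \ \sum_{i \in I} \alpha_i z_i \ = \ \sum_{j \in J} \beta_j z_j
    \]
    with disjoint index sets $I,J$ and positive coefficients.
    Proposition~\ref{prop:walls} gives
    $\|y\|^2 = \sum_{i,j} \alpha_i \beta_j \inner{z_i,z_j} \le 0$, so $y = 0$.
    An interior point of $R$ has positive inner product with every $z_i$.
    Hence $I$ and $J$ are empty, and $z_1,\dots,z_k$ are linearly independent.
\end{proof}

The local criterion behind~\cite[Theorem~5.4]{MS2} now follows quickly. The
step from simple to inscribed is a case of~\cite[Corollary~4.10]{MS1}, and we
include its proof.

\begin{cor}\label{cor:local}
    A belt polytope is inscribed if and only if all of its $2$-faces are.
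\end{cor}
\begin{proof}
    Only sufficiency needs an argument, and we may assume $\dim P \ge 2$. If
    the $2$-faces of $P$ are inscribed, then $P$ is simple by the preceding
    proof. So a vertex $v$ and its neighbors lie on a unique sphere
    $S_v \subset \aff(P)$. Each $2$-face at $v$ has three vertices on $S_v$,
    and hence all of them. If $w$ is a neighbor of $v$, then every other edge
    at $w$ lies in a $2$-face together with $[v,w]$. Thus $S_v$ contains $w$
    and all its neighbors, so $S_v = S_w$. As the graph of $P$ is connected,
    all these spheres coincide.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bolker}
E.~D. Bolker, \emph{A class of convex bodies}, Trans. Amer. Math. Soc.
\textbf{145} (1969), 323--345.

\bibitem{BPV}
M.~de~Borbon, D.~Panov, and A.~P. Veselov, \emph{Euclidean $\vee$-systems and
real PK arrangements}, preprint (2026), arXiv:2607.04859.

\bibitem{Humphreys}
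J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies
in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem{MS1}
S.~Manecke and R.~Sanyal, \emph{Inscribable fans I: Inscribed cones and virtual
polytopes}, arXiv:2012.07724.

\bibitem{MS2}
S.~Manecke and R.~Sanyal, \emph{Inscribable fans II: Inscribed zonotopes,
simplicial arrangements, and reflection groups}, arXiv:2203.11062.

\bibitem{PadrolZiegler}
A.~Padrol and G.~M. Ziegler, \emph{Six topics on inscribable polytopes}, in
Advances in Discrete Differential Geometry, Springer, 2016, arXiv:1511.03458.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152,
Springer, 1995.

\end{thebibliography}

\end{document}
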